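# Laurent coefficients of Igusa zeta functions are periods: a proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belkale and Brosnan proved that $\int_C f^s\omega$ continues meromorphically and that its Laurent coefficients at integers are periods. Their proof uses resolution of singularities, Picard–Fuchs theory and a Carlson-type uniqueness theorem. We prove the theorem in the same generality by one dimension count and integration by parts. Two supplements locate the poles and treat the cohomological definition of periods, also without Hironaka's theorem.

## 1. Introduction

### The theorem

Let $k=\mathbb R\cap\overline{\mathbb Q}$. Throughout, *semialgebraic* means defined by polynomial equations and inequalities with coefficients in $k$. This is called semi-arithmetic in [BB].

A real *period* is the value of an absolutely convergent integral of a rational function over a semialgebraic subset of some $\mathbb R^n$, the function having coefficients in $k$ ([KZ, §1.1], [BB, Definition 1.3]). Periods form a $k$-algebra [KZ, §1.1].

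A *pre-orientation* of a semialgebraic set $C$ is an orientation of a dense open semialgebraic subset $U$ of its interior. One then puts $\int_C=\int_U$.

**Theorem.** *Let $X$ be a smooth $n$-dimensional variety over a subfield of $k$, let $f\in\mathcal O(X)$, and let $\omega\in\Omega^n(X)$. Let $C\subset X(\mathbb R)$ be a compact pre-oriented semialgebraic set on which $f\ge0$. Put*
$$I(s)=\int_C f^s\omega\qquad(\operatorname{Re}s>0).$$

*(a) The function $I$ extends meromorphically to $\mathbb C$, and all its Laurent coefficients at every $s_0\in\mathbb Q$ are periods.*

*(b) The poles of $I$ are negative rational numbers with a common denominator.*

For $s_0\in\mathbb Z$, part (a) is the main theorem of Belkale and Brosnan [BB, Theorems 0.2 and 1.8]. Their Theorem 1.8 also says that the poles are negative *integers*. That clause is a slip, since $\int_0^1(x^2)^s\,dx=1/(2s+1)$. Part (b) is its correct form, which is due to Atiyah [At].

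### Previous proofs

The proof in [BB] has four main inputs.

1. Atiyah's theorem, which rests on Hironaka's resolution of singularities, gives the continuation.
2. A triangulation of $C$ and the Gauss–Manin connection on relative de Rham cohomology give a differential equation for $\sum I(j)t^j$, and hence a recurrence for the numbers $I(j)$.
3. A Carlson-type theorem extends this recurrence to complex $s$.
4. Resolution is used again to compare two definitions of a period.

Another route is to make the integrand monomial and then expand. Bogner and Weinzierl [BW] do this by sector decomposition, for products of powers of polynomials with no zeros in the open simplex. For general $C$ and $f$, this route needs a resolution or rectilinearization theorem. Greenblatt [G] obtains the continuation and the location of the poles from his elementary local resolution algorithm.

Bernstein [Be] found a method of continuation that avoids resolution. Belkale and Brosnan report that they could not make it work on an arbitrary semialgebraic domain [BB, Remark 1.10]. Oaku [O] later obtained difference equations for integrals over such domains from the theory of holonomic $D$-modules and their direct images.

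### What is new

The contribution is the proof, not the statement. Part (a) is proved completely in §§2–3. We reduce to the case where $f$ is a coordinate and $\omega$ is Lebesgue measure. Linear algebra then gives a recurrence directly for complex $s$, and this recurrence yields both the continuation and the periods.

No resolution, triangulation, cohomology, $D$-module theory or interpolation theorem is used. Beyond basic analysis we need only two textbook facts [BCR, Chapters 2 and 5]:

* Images of semialgebraic sets under semialgebraic maps are semialgebraic.
* A semialgebraic set has finitely many connected components, and each is semialgebraic.

The individual devices have precedents. The count is in the tradition of Bernstein [Be] and Lipshitz [L]. Recovering an indicator function from $|g|^\lambda$ at $\lambda=0$ is used by Oaku [O]. Testing against a minimal monomial is a form of Wegschaider's trick [W]. The integral formula for the logarithm and the final descending induction are as in [BB].

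Sections 4 and 5 are supplements, and §§2–3 do not depend on them. Section 4 proves (b). Section 5 shows that the coefficients are also periods in the cohomological sense of [BB, Definition 1.5]. Both use one rectilinearization lemma, of which we give a short complete proof.

## 2. Powers of a coordinate

Use coordinates $(t,x)$ on $\mathbb R\times\mathbb R^m$. For a bounded semialgebraic set $S\subset\{t>0\}$, put
$$Z(s)=Z_S(s)=\int_S t^s\,dt\,dx .$$
This function is holomorphic for $\operatorname{Re}s>-1$.

**Proposition 1.** *There are $R_1,\dots,R_r\in k(s)$ such that, for large $\operatorname{Re}s$,*
$$Z(s)=\sum_{j=1}^r R_j(s)\,Z(s+j).\tag{1}$$

*Proof.* Let $g\in k[t,x]$ be the product of the nonzero polynomials in a description of $S$, and let $d=\deg g$. Remove the null set $\{g=0\}$ from $S$. Then $S$ is a union of connected components of $\{g\ne0\}$. So $S$ is open and $g$ vanishes on $\partial S$.

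*Step 1: count.* For a multi-index $\beta=(b,\alpha)$, write $\partial^\beta=\partial_t^b\partial_x^\alpha$. Let $\lambda$ be a parameter. For a polynomial $q$ and any first-order partial derivative $\partial$, we have on $S$
$$\partial\bigl(q\,g^{-j}|g|^\lambda\bigr)=\bigl(g\,\partial q+(\lambda-j)\,q\,\partial g\bigr)\,g^{-j-1}|g|^\lambda .$$
Hence, whenever $a+|\beta|\le N$,
$$\partial^\beta\bigl(t^a|g|^\lambda\bigr)=q_{a\beta}\,g^{-N}|g|^\lambda ,$$
where $q_{a\beta}\in k[\lambda][t,x]$ has degree at most $N(d+1)$ in $(t,x)$.

There are $\binom{N+m+2}{m+2}$ such pairs $(a,\beta)$. The $q_{a\beta}$ lie in a $k(\lambda)$-vector space of dimension $\binom{N(d+1)+m+1}{m+1}$. The first number has degree $m+2$ in $N$ and the second has degree $m+1$. So we can fix $N$ for which the $q_{a\beta}$ are linearly dependent.

Clear denominators in a dependence relation and divide by the largest common power of $\lambda$. This gives $c_{a\beta}\in k[\lambda]$, **not all zero at $\lambda=0$**, with
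$$\sum_{a,\beta}(-1)^{|\beta|}c_{a\beta}(\lambda)\,\partial^\beta\bigl(t^a|g|^\lambda\bigr)=0\quad\text{on }S.\tag{2}$$

*Step 2: integrate by parts.* Let $\lambda>N$ be real. Then $|g|^\lambda$ is of class $C^N$ on $\mathbb R^{m+1}$, and its derivatives of order at most $N$ vanish on $\partial S$. So $\mathbf 1_S|g|^\lambda$ is a compactly supported $C^N$ function. Multiply (2) by any $\phi\in C^N(\mathbb R^{m+1})$ and integrate by parts. There are no boundary terms, so
$$\sum_{a,\beta}c_{a\beta}(\lambda)\int_S|g|^\lambda\,t^a\,\partial^\beta\phi=0 .$$
The left side is holomorphic for $\operatorname{Re}\lambda>0$, so it vanishes on that whole half-plane. Letting $\lambda\downarrow0$ gives, by dominated convergence,
$$\sum_{a,\beta}c_{a\beta}(0)\int_S t^a\,\partial^\beta\phi=0.\tag{3}$$

*Step 3: choose $\phi$.* Among the $\alpha$ for which some $c_{a,b,\alpha}(0)$ is nonzero, choose one, $\gamma$, with $|\gamma|$ minimal. Every other such $\alpha$ satisfies $\partial_x^\alpha x^\gamma=0$. For $\operatorname{Re}s>N$, take $\phi=t^sx^\gamma$, extended by zero to $t\le0$. After division by $\gamma!$, equation (3) becomes
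$$\sum_{a,b}c_{a,b,\gamma}(0)\;s(s-1)\cdots(s-b+1)\;Z(s+a-b)=0 .$$
Collect the terms with the same shift $j=a-b$. Their falling factorials have distinct degrees and cannot cancel. So at least one $Z(s+j)$ has a nonzero coefficient in $k[s]$. Solve for the one with the smallest $j$, and translate $s$. This gives (1). ∎

For example, let $S=(0,1)$ and $g=t(1-t)$. The relation $\partial_t(g\cdot g^\lambda)=(\lambda+1)(1-2t)g^\lambda$ gives $(s+1)Z(s)=(s+2)Z(s+1)$.

**Corollary 2.** *The function $Z$ extends meromorphically to $\mathbb C$, and its Laurent coefficients at every $s_0\in\mathbb Q$ are periods.*

*Proof.* If $Z$ is meromorphic for $\operatorname{Re}s>c$, then the right side of (1) continues it to $\operatorname{Re}s>c-1$. So $Z$ extends to $\mathbb C$, and (1) holds everywhere.

Let $s_0>0$. Since $\log t=\int_0^1\frac{t-1}{1+(t-1)v}\,dv$, we have
$$Z^{(l)}(s_0)=\int_S t^{s_0}(\log t)^l\,dt\,dx=\int_{S\times(0,1)^l}t^{s_0}\prod_{i=1}^l\frac{t-1}{1+(t-1)v_i}\;dt\,dx\,dv.\tag{4}$$
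The last integral converges absolutely, because its integrand has constant sign for fixed $t$ and $t^{s_0}|\log t|^l$ is bounded on $S$. If $s_0$ has denominator $q$, the substitution $t=\tau^q$ makes the integrand rational. So (4) is a period.

By (1), each Laurent coefficient at any $s_0\in\mathbb Q$ is a finite $k$-linear combination of Laurent coefficients at $s_0+1,\dots,s_0+r$. By descending induction, it is a $k$-linear combination of integrals (4). ∎

## 3. Proof of part (a)

Extend scalars to $k$. Since $X$ is smooth, each point of $C$ lies in an affine open set $V$ with functions $x_1,\dots,x_n\in\mathcal O(V)$ such that $dx=dx_1\wedge\dots\wedge dx_n$ vanishes nowhere on $V$. Write $\omega=h\,dx$ with $h\in\mathcal O(V)$.

Intersect $V(\mathbb R)$ with a small ball of rational centre and radius in the ambient affine space. This gives a semialgebraic neighbourhood $B$ of the point, on which $x$ is a diffeomorphism onto its image and $x,f,h$ are bounded. Finitely many such sets $B_1,B_2,\dots$ cover $C$.

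Let $U$ be the oriented open set of the pre-orientation. Partition it into the sets $(U\cap B_j)\setminus\bigcup_{i<j}B_i$. Split each of these further by the sign of $h$ and by the connected components of $U\cap B_j$. On each component the orientation is that of $dx$ or of $-dx$. Therefore $I(s)$ is a finite sum of terms
$$\pm\int_E f(x)^s\,|h(x)|\,dx,$$
where $E\subset\mathbb R^n$ is bounded and semialgebraic, and $f,h$ are bounded semialgebraic functions on $E$.

The set
$$S=\{(t,x,y):x\in E,\ 0<t<f(x),\ 0<y<|h(x)|\}$$
is bounded and semialgebraic. Since $f^s=s\int_0^f t^{s-1}dt$ for $\operatorname{Re}s>0$, Fubini's theorem gives
$$\int_E f^s|h|\,dx=s\,Z_S(s-1).\tag{5}$$
Corollary 2 now proves (a). ∎

## 4. Supplement: the location of the poles

The lemma in this section is a form of Hironaka's rectilinearization theorem. We prove it by Jung's method. The use of the real parts of complex roots follows Parusiński [P].

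Let $\square=[0,1]^n$. Let $\mathcal A$ be the integral domain of functions that are holomorphic on a complex neighbourhood of $\square$ and algebraic over $\mathbb Q(u_1,\dots,u_n)$. It is closed under differentiation. Call $F\in\mathcal A$ *normal* if $F=u^ae$, where $u^a$ is a monomial and $e\in\mathcal A$ has no zero on $\square$.

A *chart* is a map $\varphi:\square\to\mathbb R^n$ with components in $\mathcal A$ that sends the open cube diffeomorphically onto an open set, its *tile*. A *tiling* of a set is a finite family of charts whose tiles are disjoint and whose union is that set, up to a null set.

We need three standard facts.

**(F1)** *Factors of a normal function are normal.*

Suppose $FG=u^ae$. Write $F=u^bF_1$ and $G=u^cG_1$, where neither $F_1$ nor $G_1$ vanishes identically on a face $u_i=0$. By analyticity, neither does $F_1G_1$. Hence $a=b+c$ and $F_1G_1=e$.

**(F2)** *Given finitely many monomials, $\square$ has a tiling by monomial maps, after each of which the given monomials are totally ordered by divisibility.*

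In the coordinates $w_i=-\log u_i$, the open cube is the positive orthant. Cut it by the hyperplanes $\langle a-b,w\rangle=0$, for all pairs of distinct given monomials $u^a,u^b$. Subdivide the pieces into rational simplicial cones. A cone with generators $v_1,\dots,v_n\in\mathbb N^n$ corresponds to the chart $u_i=\prod_j\tilde u_j^{\,v_{ji}}$. In this chart $u^a=\prod_j\tilde u_j^{\langle a,v_j\rangle}$, and the numbers $\langle a-b,v_j\rangle$ are all $\ge0$ or all $\le0$.

Composition with these maps preserves $\mathcal A$, normal functions and charts.

**(F3)** (Abhyankar–Jung; compare [PR, §2].) *Let $R\in\mathcal A[y]$ be monic of degree $d$, with normal discriminant. After the substitution $u_i\mapsto u_i^{d!}$, we have $R=\prod_j(y-\rho_j)$ with $\rho_j\in\mathcal A$, and the differences $\rho_i-\rho_j$ for $i\ne j$ are normal.*

Let $\Omega\subset\mathbb C$ be a thin convex neighbourhood of $[0,1]$. The roots form a $d$-sheeted covering of $(\Omega\setminus\{0\})^n$, whose fundamental group is $\mathbb Z^n$. The substitution, defined on a thinner such neighbourhood, acts on this group as multiplication by $d!$. It therefore kills the monodromy. The roots become single-valued and are locally bounded, so they extend across the hyperplanes $u_i=0$ by Riemann's extension theorem. Their differences divide the discriminant, so they are normal by (F1).

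**Lemma 3.** *Let $S\subset\mathbb R^n$ be bounded and semialgebraic, and let $p$ be a nonzero polynomial over $k$. Then $S$ has a tiling by charts $\varphi$ for which $p\circ\varphi$ is normal.*

*Proof.* We use induction on $n$. The case $n=0$ is trivial.

By (F1), we may multiply $p$ by the nonzero polynomials that define $S$. A tile on which $p$ is normal then lies inside $S$ or misses $S$. So it suffices to tile some set containing $S$.

After a rational linear change of coordinates and a rescaling of $p$, we may assume that $p(x,y)$ is monic in the last variable $y$. Multiply it by $y^2-K^2$, where $K$ is an integer with $S\subset(-K,K)^n$.

Let $\xi_i$ be the roots of $p$ as a polynomial in $y$. Let $R\in k[x][y]$ be the monic squarefree part of
$$\prod_{i,j}\Bigl(y-\frac{\xi_i+\xi_j}{2}\Bigr).$$
For real $x$, the roots of $p(x,\cdot)$ *and their real parts* are roots of $R(x,\cdot)$.

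By induction, tile $(-K,K)^{n-1}$ so that the discriminant of $R$ is normal. Fix one chart $\varphi$. By (F3) we may assume that
$$R(\varphi(u),y)=\prod_j\bigl(y-\rho_j(u)\bigr),$$
where the differences of the $\rho_j$ are normal. Since $p$ divides a power of $R$, the polynomial $p(\varphi(u),y)$ is a product of factors $y-\rho_j(u)$.

On the open cube the $\rho_j$ are distinct, and complex conjugation permutes them. So each is real everywhere or nowhere on the open cube. The real ones are totally ordered and include $\pm K$.

Cut each band between consecutive real roots along its middle. Each half-band is the tile of a chart
$$(u,z)\longmapsto(\varphi(u),y),\qquad y=\theta(u)+\tfrac z2\bigl(\theta'(u)-\theta(u)\bigr),$$
where $\theta,\theta'$ are consecutive real roots, taken in either order. As $\varphi$ varies, these tiles are disjoint and cover $S$ up to a null set.

It remains to make each factor $y-\rho$ of $p$ normal. The function $y-\theta$ is normal already. If $\rho\ne\theta$, then
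$$y-\rho=(y-\theta)+(\theta-\rho)$$
is a sum of two normal functions. Now $\operatorname{Re}\rho$ is a real root of $R$, and $\theta$ is the real root nearest to $y$. Hence
$$|y-\theta|\le|y-\operatorname{Re}\rho|\le|y-\rho|,\qquad\text{and so}\qquad|\theta-\rho|\le2|y-\rho|.\tag{6}$$
Subdivide by (F2), for all $\rho$ at once, so that the monomial $\mu$ of one summand divides the monomial of the other. Then $(y-\rho)/\mu$ lies in $\mathcal A$. By (6) it is bounded away from zero on the open cube, and hence on $\square$. So $y-\rho$ is normal. ∎

*Proof of part (b).* Apply Lemma 3 to a set $S$ from (5), with $p=t$. Then $Z_S(s)$ is a finite sum of integrals
$$\pm\int_\square\Bigl(\prod_i u_i^{a_is}\Bigr)\,e(u)^sJ(u)\,du,$$
where $J$ is the Jacobian determinant of the chart and $e>0$ on $\square$. The factor $e^sJ$ is entire in $s$ and smooth on $\square$.

Apply the identity
$$\int_0^1u^\sigma F(u)\,du=\frac1{\sigma+1}\Bigl(F(1)-\int_0^1u^{\sigma+1}F'(u)\,du\Bigr)$$
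$L$ times in each variable. The resulting integrals are holomorphic where all $\operatorname{Re}(a_is)>-L-1$. The denominators are products of factors $a_is+j$ with $1\le j\le L$. Since $L$ is arbitrary, the poles of $Z_S$ are rational with a common denominator. By (5), the same holds for $I$.

Finally, $I$ is holomorphic for $\operatorname{Re}s>0$ and bounded on $(0,1]$. So its poles are negative. ∎

## 5. Supplement: the cohomological definition

In [BB, Definition 1.5], the ring of periods is generated by the numbers $\int_\Gamma\eta$. Here $\eta$ is a regular form of top degree on a smooth variety $Y$ over $\mathbb Q$, and $\Gamma$ is a chain in $Y(\mathbb C)$ with boundary on a normal crossings divisor. This definition is known to agree with the one in §1. To avoid relying on that comparison, we check directly that our coefficients satisfy it.

By §§2–3, each coefficient is a finite sum of absolutely convergent integrals $\int_T q/p$, where $T$ is bounded and semialgebraic and $p,q$ are polynomials over $k$. By Lemma 3, each of these is a sum of absolutely convergent integrals $\int_\square u^{-b}H\,du$ with $H\in\mathcal A$ and all $b_i\ge0$.

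Cancel powers of the $u_i$ as far as possible. If some $b_i>0$ remained, then $H$ would be nonzero at a point of the face $u_i=0$. Near that point we would have $|u^{-b}H|\ge c/u_i$ with $c>0$, contradicting absolute convergence. So each integral is $\int_\square h\,du$ with $h\in\mathcal A$.

We finish with the construction of Artin and Mazur [AM]. Let $h$ be holomorphic on a connected neighbourhood $W$ of $\square=[0,1]^n$. Let $Y$ be the normalization of $\operatorname{Spec}\mathbb Q[u,h]$. Regular functions on $Y$ are meromorphic on $W$ and integral over $\mathbb Q[u,h]$, so they are holomorphic on $W$. They define a holomorphic section $\sigma:W\to Y(\mathbb C)$ of the map $u:Y\to\mathbb A^n$.

A normal complex variety is locally irreducible as an analytic space [Z]. Since $\sigma(W)$ is locally an analytic subset of full dimension, it is open in $Y(\mathbb C)$. Thus $u$ is étale along $\sigma(W)$.

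Replace $Y$ by the étale locus of $u$. Then $Y$ is smooth, $h\,du$ is regular, and $\prod_iu_i(1-u_i)=0$ is a normal crossings divisor containing the boundary of the chain $\sigma(\square)$. So
$$\int_\square h\,du=\int_{\sigma(\square)}h\,du$$
has the required form. ∎
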